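# Subtree counts for mean-field lattice trees

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Borgs, Chayes, van der Hofstad and Slade that mean-field lattice trees converge to integrated super-Brownian excursion (ISE) in every dimension. The expected number of copies of a rooted tree in a Poisson tree of size $n$ depends only on the size of the tree being copied. Counting a copy together with one further vertex gives a first-order recursion for this number, and the moments of ISE follow by dominated convergence. The proof uses no generating functions, no labelled trees, no form of Cayley's formula, and no estimate for the probability that the tree has size $n$.

## 1 Introduction

Above its upper critical dimension, a model of statistical mechanics is expected to share the scaling limit of a much simpler, mean-field model. Self-avoiding walk is compared in this way with simple random walk. For lattice trees, the simpler model is critical branching random walk conditioned on its size, and the limit is the random measure ISE introduced by Aldous [4]; see [8] for lattice trees in high dimensions. Borgs, Chayes, van der Hofstad and Slade [5] studied the mean-field model with Poisson offspring, and proved that it converges to ISE in all dimensions.

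In this paper, we derive their theorem from one identity. Let $B$ be a rooted tree with $b$ vertices. Cutting along a copy of $B$ shows that the expected number of copies of $B$ in a Poisson tree of size $n$ depends only on $n$ and $b$. Call it $q_n(b)$. A copy together with one more vertex amounts to a copy of a tree that extends $B$ by a path, so

$$
n\,q_n(b)=b\sum_{c\ge b}q_n(c). \tag{1.1}
$$

This determines $q_n$, and $q_n$ is a discrete version of the density that defines ISE.

The proof in [5] computes $m$-point generating functions by a recursion over contracted shapes. It extracts their coefficients by contour integration, and controls degenerate configurations by a separate singularity estimate. None of these steps is needed here.

The shortest earlier route that we know is Aldous's method of sampling finitely many vertices and finding the law of the subtree they span [2, 3, 4]. For Poisson offspring, one first identifies the conditioned tree with a uniform labelled tree. One then brings in a theorem about labelled trees: the Aldous–Broder algorithm [2], Cayley's formula for forests (see [7, Section 4.3] for background), or the Foata–Fuchs bijection [1]. We keep Aldous's sampling, and we use moment measures as in [5]. The simplification is that we work with the original tree throughout, and the few lines proving (1.1) replace the theory of labelled trees. In particular, we never need the probability of the event on which we condition. It comes out afterwards as a corollary.

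The formula for $q_n$ is not new, being equivalent to Cayley's formula for forests, and the ingredients of its proof have precedents. The cutting argument expresses a standard property of the Poisson distribution, which also underlies [5, (3.13)]. Janson [9] computes expected numbers of rooted copies for general offspring distributions, using the Otter–Dwass formula. Decomposition along the path to a marked vertex is familiar from Joyal [11], and (1.1) is the coefficient form of the classical relation $z\frac{d}{dz}t^b=bt^b/(1-t)$ for the tree function $t$. A different telescoping argument for Cayley's formula is given in [6]. We have not seen (1.1) used to obtain the scaling limit directly.

Like [5], we treat only Poisson offspring. Results for other offspring distributions, and stronger forms of convergence, can be found in [3, 4, 10].

## 2 Results

A *plane tree* is a finite rooted tree in which the children of each vertex are ordered. We write $|T|$ for the number of vertices of $T$, and $\xi_w$ for the number of children of a vertex $w$. The branching process with Poisson offspring of mean 1 has family tree $T$ with probability

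$$
\mathbb P(T)=\prod_{w\in T}\frac{e^{-1}}{\xi_w!}. \tag{2.1}
$$

An *embedding* of $T$ is a map $\varphi$ from its vertices to $\mathbb Z^d$, not necessarily injective, that sends the root to $0$ and the ends of each edge to nearest neighbours. The mean-field model gives $(T,\varphi)$ probability $\mathbb P(T,\varphi)=(2d)^{-(|T|-1)}\mathbb P(T)$. Thus, given $T$, the displacements along the edges are independent, with characteristic function

$$
\hat D(k)=\frac1d\sum_{j=1}^d\cos k^{(j)},\qquad k=(k^{(1)},\dots,k^{(d)})\in\mathbb R^d. \tag{2.2}
$$

We write $\mathbb P_n$ and $\mathbb E_n$ for probability and expectation conditional on $|T|=n$.

Let $B$ be a finite rooted tree. A *copy* of $B$ in $T$ is an injective map $\psi$ from the vertices of $B$ to those of $T$ that sends the root to the root, and the children of each $v$ to children of $\psi(v)$. It need not respect any ordering. Let $N_B(T)$ be the number of such maps.

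**Theorem 2.1** *For $n\ge1$, the expectation $\mathbb E_nN_B(T)$ depends on $B$ only through its number $b$ of vertices. Its value is*

$$
q_n(b)=b\prod_{j=1}^{b-1}\Big(1-\frac jn\Big). \tag{2.3}
$$

We turn to the scaling limit. Let $\dot{\mathbb R}^d$ be the one-point compactification of $\mathbb R^d$. The space $M_1(\dot{\mathbb R}^d)$ of probability measures on it is compact and metrisable in the weak topology. Let $\mu_n$ be the law, under $\mathbb P_n$, of the random measure

$$
\frac1n\sum_{w\in T}\delta_{d^{1/2}n^{-1/4}\varphi(w)}. \tag{2.4}
$$

The law $\mu_{\rm ISE}$ of ISE is characterised by its moment measures, which we recall in Section 4.1. The following is the main theorem of [5]. As there, the proof also establishes that $\mu_{\rm ISE}$ exists.

**Theorem 2.2** *For every $d\ge1$, the measures $\mu_n$ on $M_1(\dot{\mathbb R}^d)$ converge weakly to $\mu_{\rm ISE}$ as $n\to\infty$.*

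For $m\ge2$, an *$m$-shape* is a tree with $m$ vertices of degree 1, labelled $0,\dots,m-1$, whose other vertices are unlabelled and have degree 3. We root it at $0$ and fix a numbering of its $2m-3$ edges. Let $\Sigma_m$ be the set of $m$-shapes. Each $(m+1)$-shape arises exactly once by attaching a new leaf to the middle of an edge of an $m$-shape. Hence $|\Sigma_m|=(2m-5)!!$, with $(-1)!!=1$.

Given $\sigma\in\Sigma_m$ and a vector $\vec s$ of $2m-3$ nonnegative integers, form $B(\sigma,\vec s)$ by replacing edge $j$ with a path of $s_j$ edges, contracting it if $s_j=0$. This tree has $1+|\vec s|$ vertices, where $|\vec s|=\sum_js_j$.

Our method also gives the exact formulas of [5], although Theorem 2.2 does not depend on them. For a copy $\psi$ of $B(\sigma,\vec s)$, let $y_j$ be the displacement of $\varphi\circ\psi$ along path $j$, directed away from the root. The one-point function is $t_z=\sum_T\mathbb P(T)z^{|T|}$, and the Fourier transform of the $m$-point function is

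$$
\hat t^{(m)}_{z,\vec\zeta}(\sigma;\vec k)=\sum_{(T,\varphi)}\mathbb P(T,\varphi)z^{|T|}\sum_{\vec s}\sum_{\psi}\prod_{j=1}^{2m-3}\zeta_j^{s_j}e^{ik_j\cdot y_j}. \tag{2.5}
$$

This agrees with the definition in [5], since a copy is determined by the images of the labelled vertices.

**Theorem 2.3** *For $m\ge2$, $|z|<1$ and $|\zeta_j|\le1$,*

$$
t_z=\sum_{n\ge1}\frac{n^{n-1}e^{-n}}{n!}z^n,\qquad
\hat t^{(m)}_{z,\vec\zeta}(\sigma;\vec k)=t_z\prod_{j=1}^{2m-3}\frac1{1-t_z\zeta_j\hat D(k_j)}. \tag{2.6}
$$

Finally, the weakly self-avoiding model $\mathbb Q_n^\beta$ of [5] is obtained from $\mathbb P_n$ by inserting a factor $e^{-\beta}$ for each pair of distinct vertices with the same image, and normalising. A *lattice tree* is a finite subtree of the nearest-neighbour graph on $\mathbb Z^d$.

**Theorem 2.4** *Fix $n\ge1$. As $\beta\to\infty$, the $\mathbb Q_n^\beta$-probability that $\varphi$ is injective tends to 1, and the law of the image of $T$ tends to the uniform law on $n$-site lattice trees containing the origin.*

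We prove Theorem 2.1 in Section 3 and Theorem 2.2 in Section 4. Theorems 2.3 and 2.4 are deduced in Section 5.

## 3 The subtree counts

The Poisson distribution enters only through the following lemma.

**Lemma 3.1** *If $B$ has $b$ vertices, then*

$$
\sum_{T:|T|=n}\mathbb P(T)N_B(T)=\sum_{|T_1|+\dots+|T_b|=n}\mathbb P(T_1)\cdots\mathbb P(T_b). \tag{3.1}
$$

**Proof.** The left side is the total weight of the pairs $(T,\psi)$, with $\psi$ a copy of $B$ in $T$. Deleting the edges of the copy leaves a plane tree $T_v$ rooted at $\psi(v)$ for each $v\in B$, and the sizes of these trees add up to $n$.

Let $c_v$ be the number of children of $v$ in $B$, and $m_v$ the number of children of the root of $T_v$. To rebuild $(T,\psi)$ from the family $(T_v)$, we choose for each $v$ the positions of its $c_v$ children among the $m_v+c_v$ children of $\psi(v)$. Every family therefore comes from exactly $\prod_v(m_v+c_v)!/m_v!$ pairs. By (2.1), each of these pairs has weight

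$$
\mathbb P(T)=\prod_{v\in B}\frac{m_v!}{(m_v+c_v)!}\,\mathbb P(T_v).
$$

The factorials cancel. □

**Proof of Theorem 2.1.** By Lemma 3.1, $\mathbb E_nN_B(T)$ is a function $q_n(b)$ of $n$ and $b$ alone. Clearly $q_n(1)=1$, and $q_n(b)=0$ for $b>n$.

Let $B_{v,h}$ be $B$ with a new path of $h\ge0$ edges attached at $v$. Consider a copy $\psi$ of $B$ and a vertex $w\in T$. The path from $w$ to the root first meets the copy at some $\psi(v)$, after some number $h$ of steps. Adjoining this part of the path extends $\psi$ to a copy of $B_{v,h}$. Conversely, a copy of $B_{v,h}$ gives back $\psi$ by restriction, and $w$ as the image of the tip of the new path. Hence

$$
|T|\,N_B(T)=\sum_{v\in B}\sum_{h\ge0}N_{B_{v,h}}(T). \tag{3.2}
$$

Since $B_{v,h}$ has $b+h$ vertices, taking expectations gives (1.1). Divide (1.1) by $nb$, and subtract the corresponding equation for $b+1$. This leaves

$$
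\frac{q_n(b)}b-\frac{q_n(b+1)}{b+1}=\frac{q_n(b)}n,
\qquad\text{that is,}\qquad
\frac{q_n(b+1)}{b+1}=\Big(1-\frac bn\Big)\frac{q_n(b)}b.
$$

Iterating from $q_n(1)=1$ gives (2.3). □

## 4 Convergence to ISE

In Section 4.1, we reduce Theorem 2.2 in the standard way to a limit of characteristic functions. We compute that limit in Section 4.2.

### 4.1 Moment measures

The $l^{\rm th}$ moment measure of a law $\mu$ on $M_1(\dot{\mathbb R}^d)$ is $\int\nu^{\otimes l}\,d\mu(\nu)$. We denote that of $\mu_n$ by $M_n^{(l)}$.

The moment measures $M^{(l)}$ of ISE are as follows [4], [5, Section 4.1]. For functions of $(\sigma,\vec t)\in\Sigma_{l+1}\times(0,\infty)^{2l-1}$, an unadorned $\int$ will mean summation over $\sigma$ and Lebesgue integration over $\vec t$. With $|\vec t|=\sum_jt_j$, let

$$
f(\sigma,\vec t)=|\vec t|\,e^{-|\vec t|^2/2}. \tag{4.1}
$$

This is a probability density, since

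$$
\int f=(2l-3)!!\int_0^\infty\frac{u^{2l-2}}{(2l-2)!}\,ue^{-u^2/2}\,du=\frac{(2l-3)!!\,2^{l-1}(l-1)!}{(2l-2)!}=1. \tag{4.2}
$$

Choose $(\sigma,\vec t)$ with density $f$, place the root at the origin, and give the edges independent centred Gaussian displacements with covariances $t_jI$. Then $M^{(l)}$ is the joint law of the positions of the leaves $1,\dots,l$.

For $\bar k=(k_1,\dots,k_l)\in\mathbb R^{dl}$, let $\kappa_j=\kappa_j(\sigma,\bar k)$ be the sum of the $k_a$ over the leaves $a$ that edge $j$ separates from the root. The characteristic function of $M^{(l)}$ is then

$$
\hat M^{(l)}(\bar k)=\int fg,\qquad g(\sigma,\vec t)=\prod_{j=1}^{2l-1}e^{-\kappa_j^2t_j/2}. \tag{4.3}
$$

It suffices to prove that

$$
\lim_{n\to\infty}\hat M_n^{(l)}(\bar k)=\hat M^{(l)}(\bar k)\qquad(l\ge1,\ \bar k\in\mathbb R^{dl}). \tag{4.4}
$$

Indeed, by Lévy's continuity theorem, (4.4) implies that $M_n^{(l)}\to M^{(l)}$ weakly. Hence $\int F\,d\mu_n$ converges whenever $F(\nu)=\prod_{a=1}^l\int\phi_a\,d\nu$, with each $\phi_a$ real and continuous on $\dot{\mathbb R}^d$. The linear span of these $F$ is an algebra that contains the constants and separates the points of $M_1(\dot{\mathbb R}^d)$. By the Stone–Weierstrass theorem it is uniformly dense in the continuous functions, so $\int F\,d\mu_n$ converges for every continuous $F$.

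By the Riesz representation theorem, the limit is integration against a probability measure. This measure has moment measures $M^{(l)}$, and by density it is the only one that does. It is therefore $\mu_{\rm ISE}$. It is carried by $M_1(\mathbb R^d)$, since $M^{(1)}$ has no mass at infinity.

### 4.2 Convergence of moment measures

**Proof of Theorem 2.2.** We prove (4.4). Fix $l$ and $\bar k$. Under $\mathbb P_n$, sample vertices $w_1,\dots,w_l$ of $T$ independently and uniformly, so that

$$
\hat M_n^{(l)}(\bar k)=\mathbb E_nX,\qquad X=\exp\Big(i\,d^{1/2}n^{-1/4}\sum_{a=1}^lk_a\cdot\varphi(w_a)\Big).
$$

For $\sigma\in\Sigma_{l+1}$ and a vector $\vec s$ of *positive* integers, let $A(\sigma,\vec s)$ be the event that some copy of $B(\sigma,\vec s)$ sends leaf $a$ to $w_a$ for each $a=1,\dots,l$. The image of such a copy is the subtree spanned by the root and the $w_a$. This subtree, with its marked vertices, determines $\sigma$, $\vec s$ and the copy. Thus the events $A(\sigma,\vec s)$ are disjoint, and each copy of $B(\sigma,\vec s)$ accounts for exactly one of the $n^l$ possible samples. Theorem 2.1 and the independence of the edge displacements give

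$$
\mathbb P_n\big(A(\sigma,\vec s)\big)=n^{-l}q_n(1+|\vec s|),\qquad
\mathbb E_n\big[X\mid A(\sigma,\vec s)\big]=\prod_j\hat D(d^{1/2}n^{-1/4}\kappa_j)^{s_j}, \tag{4.5}
$$

the latter whenever the event has positive probability.

For $\vec t\in(0,\infty)^{2l-1}$, put $s_j=\lceil t_j\sqrt n\rceil$ and define

$$
f_n(\sigma,\vec t)=n^{-1/2}q_n(1+|\vec s|),\qquad
g_n(\sigma,\vec t)=\prod_j\hat D(d^{1/2}n^{-1/4}\kappa_j)^{s_j}.
$$

Each $\vec s$ corresponds to a cube of volume $n^{-l+1/2}$. By (4.5), the union of the events $A(\sigma,\vec s)$ therefore has probability $\int f_n$, and it contributes $\int f_ng_n$ to $\mathbb E_nX$. Since $|X|=1$,

$$
\Big|\hat M_n^{(l)}(\bar k)-\int f_ng_n\Big|\le1-\int f_n. \tag{4.6}
$$

For fixed $\vec t$, we have $b=1+|\vec s|=|\vec t|\sqrt n+O(1)$, and so

$$
\sum_{j=1}^{b-1}\log\Big(1-\frac jn\Big)=-\frac{b(b-1)}{2n}+O\Big(\frac{b^3}{n^2}\Big)\longrightarrow-\frac{|\vec t|^2}2.
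$$

By (2.3), $f_n\to f$ pointwise. Also $g_n\to g$ pointwise, because $\hat D(d^{1/2}n^{-1/4}\kappa)=1-\kappa^2/(2\sqrt n)+o(n^{-1/2})$.

As in the proof of Scheffé's lemma, let $h_n=\min(f_n,f)$. Since $|g_n|\le1$, replacing $f_n$ by $h_n$ changes $\int f_ng_n$ by at most $\int f_n-\int h_n$. Hence (4.6) gives

$$
\Big|\hat M_n^{(l)}(\bar k)-\int h_ng_n\Big|\le1-\int h_n. \tag{4.7}
$$

By dominated convergence, with majorant $f$, we have $\int h_ng_n\to\int fg$ and $\int h_n\to\int f=1$. This proves (4.4). □

Degenerate samples, such as those with a repeated vertex or with a branch point of degree four, need no separate estimate: their probability is at most the right side of (4.7). Also, the step distribution was used only through $|\hat D|\le1$ and the second-order expansion of $\hat D$ at $0$. The same proof therefore applies to any step distribution with mean zero and covariance $d^{-1}I$.

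## 5 The $m$-point functions and weakly self-avoiding lattice trees

When $b=n$, every tree on the right side of (3.1) is a single vertex. Thus

$$
\sum_{T:|T|=n}\mathbb P(T)N_B(T)=e^{-n}\qquad\text{if } B\text{ has } n\text{ vertices}. \tag{5.1}
$$

**Proof of Theorem 2.3.** The left side of (5.1) equals $\mathbb P(|T|=n)\,q_n(n)$, and $q_n(n)=n!/n^{n-1}$ by (2.3). This gives the series for $t_z$.

Multiplying (3.1) by $z^n$ and summing over $n$ gives $\sum_T\mathbb P(T)N_B(T)z^{|T|}=t_z^{\,b}$. For each copy of $B(\sigma,\vec s)$, the average of $\prod_je^{ik_j\cdot y_j}$ over embeddings is $\prod_j\hat D(k_j)^{s_j}$. Hence (2.5) equals

$$
\sum_{\vec s}t_z^{1+|\vec s|}\prod_j\big(\zeta_j\hat D(k_j)\big)^{s_j}.
$$

All sums converge absolutely, since $t_{|z|}\le|z|<1$. Summing the geometric series gives (2.6). □

**Proof of Theorem 2.4.** There are finitely many configurations of size $n$, and some are injective. As $\beta\to\infty$, $\mathbb Q_n^\beta$ therefore tends to $\mathbb P_n$ conditioned on $\varphi$ being injective. An injective embedding maps $T$ onto an $n$-site lattice tree $L$ containing the origin. Root $L$ at the origin. The embeddings of $T$ onto $L$ are exactly the inverses of the copies of $L$ in $T$. By (5.1), the configurations with image $L$ have total $\mathbb P$-weight $(2d)^{-(n-1)}e^{-n}$, which is the same for every $L$. □
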